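\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\lin}[1]{\langle\, #1 \,\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pn}{\PP^n}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sM}{\mathscr{M}}
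\newcommand{\tY}{\widetilde Y}
\newcommand{\tC}{\widetilde C}
\newcommand{\hY}{\widehat Y}
\newcommand{\WV}{{\textstyle\bigwedge^{y+1}}V}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}

\title[Conics on Fano hypersurfaces of arbitrary degree]
{Optimal bounds for the space of conics on \\ Fano hypersurfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Furukawa proved that a component of the space of conics on a smooth complex Fano hypersurface $X \subset \Pn$ of degree $d \leq 6$ has the expected dimension, provided that the plane of its general member does not lie in $X$.

We treat such components in every degree $d \leq n$. We show that the dimension is either the expected one or at most $n-2+\lambda$, where $\lambda$ is the dimension of the family of lines through a general point of the locus of the conics. This bound is sharp.

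As a consequence, Furukawa's statement holds if and only if $4d \leq 3n+6$. Outside this range we find all the excess dimensions that occur, and for $4d \leq 3n+9$, in particular for $d \leq 9$, we classify the components of excess dimension. We also find the optimal range for rational curves of higher degree.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Throughout, $X \subset \Pn$ is a smooth hypersurface of degree $d \geq 3$, and $R_e(X)$ is the open subscheme of the Hilbert scheme of $X$ that parametrizes smooth rational curves of degree $e$. Every irreducible component of $R_e(X)$ has dimension at least the \emph{expected dimension}
\[
(n+1-d)e+n-4,
\]
which is $3n-2d-2$ for conics. We call a component \emph{excessive} if its dimension is larger.

For general $X$ of degree $d \leq n-2$ there is no excessive component, by E.~Riedl and D.~Yang \cite{RY}. For every smooth $X$, the same was proved by T.~D.~Browning and P.~Vishe \cite{BV} when $n$ is exponentially large in $d$, and by R.~Beheshti and Riedl \cite{BR} when $d \leq (n+e)/(e+1)$. For conics, the range $n \geq 2d$ is reached in \cite{BMR}.

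For $e=1$, the conjecture of Debarre and de~Jong says that there is no excessive component if $d \leq n$. It was proved by Beheshti \cite{Be} for $d \leq 8$, and recently by C.~Yu \cite{Yu} in general.

For $e=2$, a large linear subvariety of a Fano hypersurface can produce an excessive component. K.~Furukawa \cite{Fu} therefore considered the components $R$ for which
\begin{equation}\label{eq:span}
\text{the linear span $\lin{C}$ of a general $C \in R$ is not contained in $X$.}
\end{equation}
He showed that they are not excessive if $d \leq \min\{n,6\}$. He also gave an excessive one with $d=10$, and suggested that larger degrees may call for a condition stronger than \eqref{eq:span}.

The purpose of this paper is to find such a condition for all $d \leq n$, and to determine exactly when \eqref{eq:span} alone is enough. For an irreducible component $R$ of $R_e(X)$, let $Y \subset X$ be the closure of the union of its curves. We set
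\[
y := \dim Y, \qquad k := \min\{y,\ n-1-y\},
\]
and we let $\lambda$ be the dimension of the family of lines in $Y$ through a general point of $Y$, with $\lambda = -1$ if there is no such line. If $Y = X$, then a general member of $R$ is free and $R$ has the expected dimension. We say that $R$ \emph{comes from $k$-dimensional quadrics} if there is a dominant rational map $Y \dashrightarrow T$ which contracts a general member of $R$, and such that the closure of a general fiber is a quadric hypersurface in a $(k+1)$-plane.

\begin{thm}\label{thm:main}
Let $R$ be an irreducible component of $R_2(X)$ which satisfies \eqref{eq:span}, and assume $Y \neq X$.
\begin{enumerate}
\item We have $\dim R \leq n-2+\lambda$ and $\lambda \leq k-2$.
\item We have $\dim R \leq 2k+y-3$. If equality holds, then $R$ comes from $k$-dimensional quadrics.
\end{enumerate}
\end{thm}

The theorem does not require $X$ to be Fano. In the Fano case it gives the following answer.

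\begin{cor}\label{cor:range}
Let $d \leq n$, and consider irreducible components $R$ of $R_2(X)$ satisfying \eqref{eq:span}.
\begin{enumerate}
\item If $\lambda \leq 2(n-d)$, then $\dim R = 3n-2d-2$.
\item If $4d \leq 3n+6$, then $\dim R = 3n-2d-2$.
\item Let $4d \geq 3n+7$. As $X$ varies, the dimensions of the excessive components $R$ are exactly the integers $r$ with
\[
3n-2d-1 \leq r \leq (3n-9)/2,
\]
and each of them is realized with $r = n-2+\lambda$.
\end{enumerate}
\end{cor}

Part (b) contains Furukawa's theorem, and (c) shows that the hypotheses of (a) and (b) are optimal. In the first degrees beyond the range (b), we can list the exceptions.

\begin{cor}\label{cor:list}
Let $d \leq n$ and $4d \leq 3n+9$. An excessive component $R$ of $R_2(X)$ satisfying \eqref{eq:span} is one of the following.
\begin{enumerate}
\item $\dim R = (3n-9)/2$, and $Y$ is a quadric of dimension $(n-1)/2$.
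\item $\dim R = (3n-10)/2$, and $R$ comes from a one-parameter family of quadrics of dimension $(n-2)/2$.
\item $\dim R = (3n-11)/2$, and $R$ comes from a two-parameter family of quadrics of dimension $(n-3)/2$.
\item $\dim R = (3n-11)/2$, $y = (n-1)/2$, and $Y$ is the image, under a finite birational linear projection, of a rational normal scroll of degree $3$ \textup{(}possibly a cone\textup{)} or of a cone over the Veronese surface.
\end{enumerate}
Each case occurs whenever the stated dimension is an integer larger than $3n-2d-2$.
\end{cor}

This covers all Fano hypersurfaces of degree $d \leq 9$. For these, the only exceptions are (a) for $n=d=7$, (b) for $n=d=8$, and (a), (c), (d) for $n=d=9$. We do not classify the excessive components for $4d > 3n+9$; Example~\ref{ex:segre} shows that components of a different nature eventually appear.

The second half of Theorem~\ref{thm:main} holds for curves of any degree.

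\begin{thm}\label{thm:all-e}
Let $e \geq 2$, and let $R$ be an irreducible component of $R_e(X)$ satisfying \eqref{eq:span} with $Y \neq X$. Then $\dim R \leq ek+y-3$, and in the case of equality $R$ comes from $k$-dimensional quadrics.

For $d \leq n$, all components satisfying \eqref{eq:span}, on all smooth $X \subset \Pn$ of degree $d$, have the expected dimension if and only if
\[
(e-1)\lfloor (n-1)/2 \rfloor \leq e(n+1-d).
\]
\end{thm}

Here is the plan of the paper. In \S\ref{sec:locus} we start from an inequality for the Gauss map of $Y$ (Lemma~\ref{lem:gauss}). It is a variant of the key inequality of Yu \cite{Yu}, who builds on the Chern class approach of J.~M.~Landsberg and O.~Tommasi \cite{LaT}. We apply it to the fibers of an adjoint fibration of $Y$ in order to bound the Fujita invariant of $Y$ (Proposition~\ref{prop:fujita}), and obtain Theorem~\ref{thm:all-e}. The use of this invariant for non-covering families of rational curves is due to B.~Lehmann and S.~Tanimoto \cite{LeT}. In \S\ref{sec:conics} we study how the conics through a general point of $Y$ degenerate to lines (Proposition~\ref{prop:lines}). We then prove Theorem~\ref{thm:main} and its corollaries, and end with the examples that show their sharpness.

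\section{The locus swept out by rational curves}\label{sec:locus}

We fix $e \geq 2$ and an irreducible component $R$ of $R_e(X)$ with $Y \neq X$. Write $\Pn = \PP(V)$, where projective spaces and bundles parametrize lines, and put
\[
c := n-y \geq 2, \qquad \text{so that} \quad k = \min\{y,\ c-1\} \geq 1.
\]
On any variety mapping to $\Pn$, the pull-back of the hyperplane class is denoted by $H$.

Let $\nu\colon \tY \to Y$ be any projective resolution, and let $\tC$ be the strict transform of a general $C \in R$. These curves cover a dense subset of $\tY$, so $\tC$ is free \cite[II.3]{Ko}. Small deformations of $\tC$ are mapped to members of $R$. Hence
\begin{equation}\label{eq:m}
\dim R = m+y-3, \qquad \text{where } m := -K_{\tY}\cdot \tC \geq 2.
\end{equation}
Since $\dim R$ is at least the expected dimension and $y \leq n-2$, we have
\begin{equation}\label{eq:m-large}
m \geq e(n+1-d)+n-1-y > e(y+2-d).
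\end{equation}

Let $\gamma\colon Y \dashrightarrow \Gr(y,\Pn) \subset \PP(\WV)$ be the Gauss map, which sends a smooth point to the embedded tangent space of $Y$ there. The smoothness of $X$ forces $\gamma$ to have large degree, in the following sense (compare \cite[Proposition~3.2]{Yu}).

\begin{lem}\label{lem:gauss}
Let $Z$ be an irreducible projective variety of dimension $c$, and let $\phi\colon Z \to Y$ be a morphism whose image meets the smooth locus of $Y$. Suppose that $\gamma\circ\phi$ is given by a nonzero section of $L \otimes \WV$ for a line bundle $L$ on $Z$. Then
\[
L\cdot H^{c-1} \geq (d-1)H^c.
\]
\end{lem}
\begin{proof}
We resolve $Z$ and the map $\gamma\circ\phi$, and subtract the fixed divisor from $L$. This does not increase $L\cdot H^{c-1}$. So we may assume that the universal sequence of the Grassmannian pulls back to an exact sequence of vector bundles
\[
0 \to \sS \to V\otimes\sO_Z \to \sQ \to 0
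\]
with $L = \det \sQ$; here $\sQ$ has rank $c$. The partial derivatives of an equation of $X$ define a map $V\otimes\sO_Z \to \sO_Z((d-1)H)$. It is surjective because $X$ is smooth, and it kills $\sS$ because $Y \subset X$. The kernel of the induced surjection $\sQ \to \sO_Z((d-1)H)$ has rank $c-1$, so its $c$-th Chern class is zero. That is,
\begin{equation}\label{eq:alt}
\sum_{i=0}^c (-1)^i (d-1)^{c-i}s_i = 0, \qquad s_i := c_i(\sQ)\cdot H^{c-i}.
\end{equation}

Let $\zeta$ be the tautological class on $\PP(\sS) \subset Z\times\Pn$, and pull $H$ back from $Z$. Both classes are nef, and $s_i = \zeta^{y+i}\cdot H^{c-i}$. Hence $s_i \geq 0$ and $s_0s_{i+1} \leq s_1s_i$. Indeed, for two ample classes this follows from the log-concavity of mixed intersection numbers \cite[\S1.6]{La}, and the nef case is a limit.

Suppose $s_1 < (d-1)s_0$. Then $s_0>0$ and $s_{i+1} \leq (d-1)s_i$. The absolute values of the terms of \eqref{eq:alt} are thus non-increasing, and the first is larger than the second. So the sum is positive, a contradiction.
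\end{proof}

If $\sigma$ is a local lift of $\nu$ to $V$ and $\partial_1,\dots,\partial_y$ are coordinate vector fields on $\tY$, then $\gamma\circ\nu$ is given by $\sigma\wedge\partial_1\sigma\wedge\dots\wedge\partial_y\sigma$. These expressions glue to a section of
\begin{equation}\label{eq:jac}
\sO_{\tY}(K_{\tY}+(y+1)H)\otimes\WV,
\end{equation}
which has no zero on the open set where $\nu$ is an isomorphism. Therefore Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:key}
(K_{\tY}+(y+2-d)H)\cdot H^{c-1}\cdot Z \geq 0
\end{equation}
for every irreducible projective $Z$ of dimension $c$ with a morphism to $\tY$ whose image meets this open set.

The \emph{Fujita invariant} of $Y$ is
\[
a := \min\{\, t \in \RR \mid K_{\tY}+tH \text{ is pseudo-effective} \,\}.
\]
It does not depend on the resolution. Since $(K_{\tY}+aH)\cdot\tC \geq 0$, we get from \eqref{eq:m} and \eqref{eq:m-large}
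\begin{equation}\label{eq:a-large}
a \geq m/e > \max\{0,\ y+2-d\}.
\end{equation}

\begin{rem}\label{rem:mmp}
We recall the adjoint fibration. A smooth projective klt pair with big boundary and pseudo-effective log canonical divisor has a log terminal model, on which the log canonical divisor is semiample \cite[Theorem~1.2, Corollary~3.9.2]{BCHM}. We apply this to $(\tY,\Delta)$, where $\Delta\sim_{\RR} aH$ is a small multiple of a smooth divisor. After replacing $\tY$ by a higher resolution, we obtain a birational morphism $p\colon \tY \to Y'$ to a normal projective variety, and a fibration $Y' \to T$, such that
\begin{equation}\label{eq:mmp}
K_{\tY}+aH \sim_{\RR} \pi^*D+E.
\end{equation}
Here $\pi\colon\tY\to T$ is the composite, $D$ is an ample $\RR$-divisor, and $E$ is effective and $p$-exceptional.

Let $\Phi$ be a general fiber of $\pi$, and put $f := \dim\Phi$. By the minimality of $a$, the divisor \eqref{eq:mmp} is not big, so $f \geq 1$. The variety $p(\Phi)$ carries a klt pair with big boundary and numerically trivial log canonical divisor. A small perturbation of the boundary makes it klt log Fano, and so $\Phi$ is rationally connected \cite{Zh}.

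Let $A$ be the pull-back of a very ample divisor on $Y'$. On $\Phi$, both $A$ and $H$ are big and base point free, and
\begin{equation}\label{eq:fiber}
K_\Phi+aH \sim_{\RR} E|_\Phi, \qquad E|_\Phi\cdot A^{f-1} = 0.
\end{equation}
\end{rem}

The main result of this section is the following.

\begin{prop}\label{prop:fujita}
Assume \eqref{eq:span}. Then $a \leq k$. If $a=k$, then $\nu(\Phi)$ is either a linear variety or a quadric of dimension $k$.
\end{prop}

We need two lemmas. The first belongs to the adjunction theory of T.~Fujita \cite{Fj} and A.~H\"oring \cite{Ho}; we include the short proof.

\begin{lem}\label{lem:KO}
If $a \geq f$, then either $\nu(\Phi)$ is linear and $a=f+1$, or $\nu(\Phi)$ is a quadric and $a=f$.
\end{lem}
\begin{proof}
We compute on $\Phi$. By \eqref{eq:fiber}, $(K_\Phi+tH)\cdot A^{f-1} = (t-a)H\cdot A^{f-1}$, and $K_\Phi+tH$ is pseudo-effective exactly for $t \geq a$. Let $\chi(t) := \chi(K_\Phi+tH)$. By Kawamata--Viehweg vanishing, $\chi(t) = h^0(K_\Phi+tH)$ for integers $t \geq 1$. Thus $\chi(t)=0$ for $1 \leq t<a$. If $a$ is an integer, then $\chi(a) \leq 1$, because a moving divisor has positive intersection with $A^{f-1}$. Also $\chi(0) = (-1)^f$, as $\Phi$ is rationally connected. Taking the $f$-th difference of the polynomial $\chi$, we get
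\[
\deg\nu(\Phi) = H^f = \sum_{t=0}^f (-1)^{f-t}\binom ft\chi(t) = \chi(f)+1 \leq 2.
\]
If the degree is $2$, then $\chi(f)=1$ and so $a=f$. If it is $1$, then $\Phi$ is a resolution of $\PP^f$, and so $a=f+1$.
\end{proof}

The second lemma says that, for large $a$, the divisor $E$ does not contribute to \eqref{eq:key}.

\begin{lem}\label{lem:exc}
For every integer $j$ with $1 \leq j \leq \min\{f,\ a+1\}$, we have
\[
E|_\Phi\cdot H^{j-1}\cdot A^{f-j} = 0.
\]
\end{lem}
\begin{proof}
We use induction on $j$, the case $j=1$ being \eqref{eq:fiber}. For $j \geq 2$, cut $\Phi$ by $j-2$ general members of $|H|$ and $f-j$ general members of $|A|$. We get a smooth irreducible surface $S$ with an effective $\RR$-divisor $E_S := E|_S$. Adjunction and the induction hypothesis give
\begin{equation}\label{eq:surface}
E_S \equiv K_S+bH-(f-j)A, \qquad b := a-j+2 \geq 1, \qquad A\cdot E_S = 0.
\end{equation}
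We claim that \eqref{eq:surface} implies $H\cdot E_S=0$ on any smooth projective surface, if $E_S$ is effective and $H$ and $A$ are nef Cartier divisors with $A^2>0$.

Suppose $E_S \neq 0$. Every component of $E_S$ is orthogonal to $A$. By the Hodge index theorem, $E_S^2<0$, and there is a component $\Gamma$ with $E_S\cdot\Gamma<0$ and $\Gamma^2<0$. Then $K_S\cdot\Gamma+bH\cdot\Gamma<0$. Hence $\Gamma$ is a $(-1)$-curve, and $H\cdot\Gamma=0$ since $b \geq 1$. We contract $\Gamma$. The divisors $H$ and $A$ descend, the relations \eqref{eq:surface} hold for the push-forward of $E_S$, and $H\cdot E_S$ is unchanged. After finitely many such steps $E_S$ becomes zero, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fujita}]
We may assume $a \geq k$.

\smallskip\noindent\emph{Step 1.}
We show $f \leq k$. Since $f \leq y$, the only alternative is $k=c-1$ and $f \geq c$. In that case, let $Z \subset \Phi$ be the intersection of $f-c$ general members of $|A|$. As $c \leq a+1$, Lemma~\ref{lem:exc} gives $(K_{\tY}+aH)\cdot H^{c-1}\cdot Z=0$. So the left hand side of \eqref{eq:key} equals $(y+2-d-a)H^c\cdot Z$. This is negative by \eqref{eq:a-large}, a contradiction.

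Thus $f \leq k \leq a$. By Lemma~\ref{lem:KO}, the proposition holds unless $f=k$, $a=k+1$, and $\nu(\Phi)$ is a $k$-plane.

\smallskip\noindent\emph{Step 2.}
We exclude this last case. By \eqref{eq:span}, $Y$ is not linear. Hence $k<y$, so $k=c-1$ and $a=c$. Let $T'$ be a resolution of the closure of the family of $k$-planes $\nu(\Phi)$ in $\Gr(k,\Pn)$, and let $\sU$ be the tautological subbundle of rank $c$ on $T'$. Then $W := \PP(\sU)$ is a resolution of $Y$, and
\[
K_W = -cH+K_{T'}-c_1(\sU).
\]
By \eqref{eq:span} again, a general $C \in R$ is not contained in a fiber of $W \to T'$. So $T'$ is uniruled, and through a general point of $T'$ there is a rational curve $\beta\colon\PP^1\to T'$ with $\deg\beta^*K_{T'} \leq -2$. Take $Z := \PP(\beta^*\sU)$. It has dimension $c$, and $\delta := H^c\cdot Z = -\deg\beta^*\sU$ is non-negative. We find
\[
(K_W+(y+2-d)H)\cdot H^{c-1}\cdot Z = (y+3-d-c)\,\delta+\deg\beta^*K_{T'}.
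\]
By \eqref{eq:a-large}, $c = a \geq y+3-d$. So this number is negative, which contradicts \eqref{eq:key} for the resolution $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-e}]
By \eqref{eq:a-large} and Proposition~\ref{prop:fujita}, $m \leq ea \leq ek$. Thus \eqref{eq:m} gives $\dim R \leq ek+y-3$. If equality holds, then $a=k$ and $(K_{\tY}+aH)\cdot\tC=0$. By \eqref{eq:mmp}, $\tC$ then lies in a general fiber $\Phi$. The condition \eqref{eq:span} shows that $\nu(\Phi)$ is not linear, so it is a quadric of dimension $k$.

Since $y \leq n-1-k$ and $k \leq (n-1)/2$, we have
\[
ek+y-3 \leq (e-1)\lfloor (n-1)/2\rfloor+n-4.
\]
This proves the ``if'' part of the last assertion. If the inequality in the theorem fails and $d \leq n$, then $\lfloor (n-1)/2\rfloor \geq 2$, and Example~\ref{ex:quadrics} with $k=\lfloor (n-1)/2\rfloor$ gives an excessive component.
\end{proof}

\section{Conics through a general point: degeneration to lines}\label{sec:conics}

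We keep the notation of \S\ref{sec:locus}, now with $e=2$. The key to Theorem~\ref{thm:main}(a) is the following estimate.

\begin{prop}\label{prop:lines}
We have $m \leq \max\{c+\lambda+1,\ 2\lambda+4\}$.
\end{prop}

Let $\hY \subset V$ be the affine cone over $Y$. We identify $u=(u_0,u_1,u_2) \in V^3$ with
\[
u(t) = u_0+tu_1+t^2u_2,
\]
or with the corresponding $V$-valued binary quadratic form. Let $M \subset V^3$ be the closure of the set of parametrizations of conics of $R$. It is irreducible, it is stable under $\GL_2$, and
\[
\dim M = \dim R+4 = m+y+1.
\]
For every $u \in M$ and $t \in \CC$, we have $u(t) \in \hY$. We fix a general $v \in \hY$, and consider the closed cones
\[
B := \{\, w \in V \mid (v,w,0) \in M \,\} \quad\subset\quad
\Lambda := \{\, w \in V \mid \CC v+\CC w \subset \hY \,\}.
\]
Note that $\dim\Lambda = \lambda+2$; for $\lambda=-1$ we have $\Lambda=\CC v$.

The proposition will follow from two lemmas. The first adapts to conics the idea in \cite[\S4]{Yu} of controlling the Gauss map along the lines through a fixed smooth point. For conics the control is lost along $B$, which we therefore cut away.

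\begin{lem}\label{lem:cut}
We have $m \leq c+\dim B$.
\end{lem}
\begin{proof}
Let $N$ be an irreducible component of $\{\,(u_1,u_2) \mid (v,u_1,u_2) \in M\,\}$. As $v$ is general, $N$ has dimension $m$, and a general point of $N$ is a general point of $M$. Moreover $N$ is stable under $(u_1,u_2)\mapsto(\tau u_1,\tau^2u_2)$ for $\tau\in\CC^*$.

\smallskip\noindent\emph{Step 1.}
Let $g$ be the degree of the map $\gamma\circ u\colon\PP^1\to\PP(\WV)$ for general $u \in N$. From the section of \eqref{eq:jac} and from \eqref{eq:m-large}, we get
\begin{equation}\label{eq:g}
g \leq (K_{\tY}+(y+1)H)\cdot\tC = 2y+2-m < 2(d-1).
\end{equation}
Fix a vector $G_0$ representing $\gamma([v])$. For general $u \in N$, the map $\gamma\circ u$ is represented by a unique nowhere vanishing polynomial
\[
G(u,t) = G_0+G_1(u)t+\dots+G_g(u)t^g
\]
with values in $\WV$ and constant term $G_0$. The $G_i$ are rational functions on $N$, and uniqueness gives $G_i(\tau u_1,\tau^2u_2) = \tau^iG_i(u_1,u_2)$. Looking at $t=\infty$, we see that for general $u$
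\begin{equation}\label{eq:top}
G_g(u) \neq 0, \qquad \gamma([u_2]) = [G_g(u)].
\end{equation}

\smallskip\noindent\emph{Step 2.}
We show that the $G_i$ are locally bounded on $N$. Let $\ell$ be a linear form on $\WV$ with $\ell(G_0)=1$. There is a neighborhood $\Omega$ of $v$ in $\hY\setminus\{0\}$ which consists of smooth points, and whose image under $\gamma$ misses the hyperplane $\ell=0$. Given a bounded subset of $N$, we can find $\epsilon>0$ such that $u(t)\in\Omega$ for all $u$ in this subset and all $|t|<\epsilon$. For general such $u$, the polynomial $\ell(G(u,t))$ has constant term $1$, degree at most $g$, and no root with $|t|<\epsilon$. Hence
\[
|\ell(G_i(u))| \leq \binom gi\epsilon^{-i}.
\]
The forms $\ell$ span the dual space of $\WV$, so the assertion follows.

\smallskip\noindent\emph{Step 3.}
Choose coordinates on $V$, and consider the finite map
\[
V\times V \to V\times V, \qquad (u_1,z) \mapsto (u_1,u_2) = (u_1,(z_0^2,\dots,z_n^2)).
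\]
An irreducible component of the preimage of $N$ which dominates $N$ is the affine cone over a subvariety of $\PP^{2n+1}$ of dimension $m-1$. Let $P$ be the normalization of this subvariety. Then $G_g$ is a rational section of $\sO_P(g)\otimes\WV$. It is locally bounded by Step~2, and hence regular. Also $u_2$ is a section of $\sO_P(2)\otimes V$, whose zero set is empty or has dimension at most $\dim B-1$.

Suppose $m>c+\dim B$. Cut $P$ by $m-1-c \geq \dim B$ general hyperplanes, and let $Z$ be an irreducible component of the intersection. Then $\dim Z=c$, and $u_2$ has no zero on $Z$. So $u_2$ defines a morphism $\phi\colon Z\to Y$ with $H=\sO_Z(2)$. A general point of $Z$ is mapped to a smooth point of $Y$ and satisfies \eqref{eq:top}. Lemma~\ref{lem:gauss} with $L=\sO_Z(g)$ now gives $g \geq 2(d-1)$, contrary to \eqref{eq:g}.
\end{proof}

The second lemma deals with the case where the conics break into two lines meeting at a general point of $Y$.

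\begin{lem}\label{lem:node}
If $v \in B$, then $m \leq 2\lambda+4$.
\end{lem}
\begin{proof}
The point $(v,v,0) \in M$ is the product of $v$ and a binary form with two distinct roots. By $\GL_2$-invariance, $(0,v,0) \in M$. Let $\sM \subset \CC\times V^3$ be the closure of
\[
\{\, (\epsilon,w_0,w_1,w_2) \mid \epsilon\neq0,\ (\epsilon w_0,w_1,\epsilon w_2) \in M \,\}.
\]
It is irreducible of dimension $\dim M+1$. Its fiber $M_0$ over $\epsilon=0$ contains $(0,v,0)$ and has pure dimension $\dim M$. For all points of $\sM$ and all $t \in \CC$, we have
\[
w_0+tw_1+\epsilon^2t^2w_2 \in \hY, \qquad w_2+tw_1+\epsilon^2t^2w_0 \in \hY.
\]
Indeed, for $\epsilon \neq 0$ the first vector is $u(\epsilon t)/\epsilon$ with $u=(\epsilon w_0,w_1,\epsilon w_2)$, and the second is obtained by exchanging $t=0$ and $t=\infty$. Hence $w_1$ defines a morphism $M_0\to\hY$ whose fiber over $v$ is contained in $\Lambda\times\{v\}\times\Lambda$. Comparing dimensions at $(0,v,0)$, we obtain
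\[
m+y+1 \leq \dim\hY+2\dim\Lambda = y+1+2(\lambda+2). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
If $\dim B \leq \lambda+1$, we apply Lemma~\ref{lem:cut}. Otherwise $B$ contains an irreducible component of $\Lambda$. Each such component is a cone stable under translation by $\CC v$, and thus contains $v$. So Lemma~\ref{lem:node} applies.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) is the case $e=2$ of Theorem~\ref{thm:all-e}. For (a), we first show $\lambda+2 \leq k$, which is clear if $\lambda=-1$. If $\lambda \geq 0$, then $Y$ is covered by an irreducible family of lines of dimension $y-1+\lambda$. The strict transform $\tilde l$ of a general member is free on $\tY$, so $y-1+\lambda \leq -K_{\tY}\cdot\tilde l+y-3$. Together with Proposition~\ref{prop:fujita}, this gives
\[
\lambda+2 \leq -K_{\tY}\cdot\tilde l \leq a \leq k.
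\]
In particular $\lambda+2 \leq c-1$, that is, $2\lambda+4 \leq c+\lambda+1$. By Proposition~\ref{prop:lines} and \eqref{eq:m},
\[
\dim R \leq (c+\lambda+1)+y-3 = n-2+\lambda. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
If $R$ is excessive, then $Y \neq X$, and Theorem~\ref{thm:main}(a) gives
\[
3n-2d-1 \leq \dim R \leq n-2+\lambda \leq n-4+k \leq (3n-9)/2.
\]
Hence $\lambda \geq 2(n-d)+1$ and $4d \geq 3n+7$. This proves (a), (b), and the bounds in (c). Each value $r$ is realized by Example~\ref{ex:quadrics} with $k=r-n+4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
We have $n \geq 7$ by Corollary~\ref{cor:range}(b), and
\[
(3n-11)/2 \leq 3n-2d-1 \leq \dim R \leq \min\{3y-3,\ 2n-5-y\}
\]
by Theorem~\ref{thm:main}(b). It follows that $y$ is $(n-1)/2$, $n/2$ or $(n+1)/2$. If the last inequality is an equality, then the same theorem gives (a), (b) or (c), respectively. Otherwise $y=(n-1)/2$ and $\dim R=3y-4$. Then $m=2y-1$ and $a>y-1$. We show that this is case (d).

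First, $\tY$ is rationally connected. If $f=y$, this is in Remark~\ref{rem:mmp}. If $f<y$, then Lemma~\ref{lem:KO} shows that $\nu(\Phi)$ is a $(y-1)$-plane. By \eqref{eq:span} the curve $T$ is dominated by $\tC$, so $\tY$ is birational to a projective bundle over $\PP^1$.

Thus $H^1(\sO_{\tY})=0$. For $1 \leq t \leq y-1$, all cohomology groups of $\sO_{\tY}(-tH)$ vanish, by Kawamata--Viehweg vanishing and because $t<a$. The Koszul complex then shows that $H^1(\sO)=0$ on the intersection of at most $y-1$ general members of $|H|$. So the curve section is rational, and sections of $H$ lift at each step. Therefore $h^0(\tY,H)=y+\delta$, where $\delta := H^y$. This means that $|H|$ maps $\tY$ birationally onto a variety $Y_0$ of minimal degree, of which $Y$ is a finite birational projection.

We have $\delta\neq1$ by \eqref{eq:span}. Also $\delta\neq2$, since the plane sections of a quadric move in dimension $3y-3$. By the theorem of del~Pezzo and Bertini \cite{EH}, a variety of minimal degree $\delta \geq 3$ is a cone over the Veronese surface or a rational normal scroll. A scroll is resolved by a projective bundle over $\PP^1$ with anticanonical class $yH-(\delta-2)F$, where $F$ is a fiber. On this resolution \eqref{eq:m} reads $2y-1 = 2y-(\delta-2)F\cdot\tC$, and so $\delta=3$.

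The existence statement follows from Examples~\ref{ex:quadrics} and \ref{ex:cones}.
\end{proof}

\begin{rem}\label{rem:extend}
The examples use the following standard fact. Let $y \leq n-2$, and let $\Sigma=(\Psi=0) \subset \PP^{y+1}$ be a hypersurface of degree $d$ with $\dim\Sing\Sigma \leq n-y-2$. Then $\Sigma = X\cap\PP^{y+1}$ for some smooth $X \subset \Pn$.

To see this, let $\xi_1,\dots,\xi_{n-y-1}$ be the additional coordinates, and define $X$ by $\Psi+\sum\xi_i\Psi_i$ with general forms $\Psi_i$ of degree $d-1$. By Bertini's theorem, $X$ is smooth outside $\Sigma$. A singular point of $X$ on $\Sigma$ would be a common zero of the $\Psi_i$ on $\Sing\Sigma$, and there is none.
\end{rem}

\begin{ex}\label{ex:quadrics}
Let $2 \leq k \leq (n-1)/2$ and $y=n-1-k$, and write $d=2j+\epsilon$ with $\epsilon\in\{0,1\}$. On $\PP^{y+1}$ take coordinates $z_0,\dots,z_{y-k},w_0,\dots,w_k$, and set
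\[
\Psi := z_0^{\epsilon}\,q(w)^j+z_0^d+\dots+z_{y-k}^d, \qquad q(w) := w_0^2+\dots+w_k^2.
\]
The equations $\Psi=0$ and $\partial\Psi/\partial z_i=0$ imply $z=0$ and $q(w)=0$. So the singular locus has dimension at most $k-1=n-y-2$, and Remark~\ref{rem:extend} provides a smooth $X$.

For general $z$, the $(k+1)$-plane of points $[\tau z:w]$ is not contained in $X$, and its intersection with $X$ contains a smooth quadric $q(w)=\theta\tau^2$. We obtain a $(y-k)$-dimensional family of $k$-dimensional quadrics in $X$, any two of which meet only in $z=0$. On a general surface section of such a quadric, take a general curve of bidegree $(1,e-1)$. Its span is a general $2$-plane or $3$-plane in the $(k+1)$-plane, so it is not contained in $X$. The curve moves in the quadric in a family of dimension $ek+k-3$. Hence $R_e(X)$ contains an irreducible closed subset $R_0$ satisfying \eqref{eq:span}, whose locus has dimension $y$, with
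\[
\dim R_0 = ek+y-3 = (e-1)k+n-4.
\]

Suppose that this exceeds the expected dimension. A component $R \supset R_0$ satisfies the open condition \eqref{eq:span}, and its locus has some dimension $y'$ with $y \leq y' \leq n-2$. The first part of Theorem~\ref{thm:all-e} gives $\dim R \leq e(n-1-y')+y'-3 \leq \dim R_0$. Thus $R_0$ is itself an excessive component. For $e=2$, the lines on the quadrics and Theorem~\ref{thm:main}(a) give $\lambda=k-2$, so that $\dim R_0=n-2+\lambda$.

The smallest case for conics is a quadric threefold in a hypersurface of degree $7$ in $\PP^7$. Here $\dim R_0=6$, while the expected dimension is $5$.
\end{ex}

\begin{ex}\label{ex:cones}
Let $n=2y+1$, $d \leq n$ and $4d=3n+9$, so that $d \geq 9$. Let $S \subset \PP^5$ be the Veronese surface, or a smooth cubic scroll in a hyperplane. It is cut out by quadrics, and its conormal bundle has rank $3>\dim S$. So a general form $G$ of degree $d$ vanishing on $S$ defines a smooth fourfold. As in the cone example of \cite{Fu}, consider the smooth hypersurface
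\[
X := \Bigl(G+\sum_{i=1}^{y-2}(z_i^d-w_i^d)=0\Bigr) \subset \Pn.
\]
Its section by $z=w$ contains a $y$-dimensional cone over $S$. The surface $S$ has a $2$-dimensional family of conics, whose planes fill up a cubic hypersurface or a hyperplane of $\PP^5$. These conics lift to a family on the cone which satisfies \eqref{eq:span} and has dimension $2+3(y-2)=(3n-11)/2$. The family is a component, since by Theorem~\ref{thm:main}(b) a larger one would sweep out a quadric of dimension $y$. This gives Corollary~\ref{cor:list}(d).
\end{ex}

In the above examples, the pairs of points joined by a member of $R$ form a set of dimension $n-1$. For a non-covering component of $R_1(X)$, this dimension is always at most $n-1$, by \cite[Theorem~1.4]{Yu}. Our last example shows that there is no such bound for conics.

\begin{ex}\label{ex:segre}
Let $n=d=64$. On $\PP^{33}$ take as coordinates $x_1,\dots,x_{22}$ and the entries of three $2\times2$ matrices $A_1,A_2,A_3$. For general linear forms $l_1,\dots,l_{22}$ on $2\times2$ matrices, set
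\[
p_i := l_i(A_1A_2A_3), \qquad \Psi := \sum_{j=1}^{22}x_j\prod_{i\neq j}p_i, \qquad \Sigma := (\Psi=0).
\]
At a singular point of $\Sigma$, at least two of the $p_i$ vanish. The locus $A_1A_2A_3=0$ has codimension $3$, and outside it the divisors $p_i=0$ are smooth and transversal by Bertini's theorem. Where exactly two forms $p_i,p_j$ vanish, the differential of $\Psi$ is a unit times $x_i\,\mathrm{d}p_j+x_j\,\mathrm{d}p_i$. Hence $\dim\Sing\Sigma \leq 30$. So $\Sigma$ is irreducible, and it is a linear section of a smooth $X \subset \PP^{64}$ by Remark~\ref{rem:extend}.

Let $\PP^{25}$ have coordinates $(z,W,w)$, where $z\in\CC$, $W$ is a $2\times2$ matrix, and $w\in\CC^{22}$ satisfies $\sum w_j=0$. Let $\PP^7$ have as coordinates two $2\times2$ matrices $P,Q$. The bilinear forms
\[
A_1=\adj(PW), \qquad A_2=zP, \qquad A_3=WQ, \qquad x_j=l_j(Q)w_j
\]
satisfy $A_1A_2A_3=z\det(PW)\,Q$, and hence $\Psi=0$. Setting $z=1$, we can recover $P,W,Q,w$ in turn from them. So they define a birational map $\PP^{25}\times\PP^7\dashrightarrow\Sigma$, whose base locus has codimension at least $2$.

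The curves of bidegree $(1,1)$ give a family of conics of dimension $63$, while the expected dimension is $62$. Two general points of $\Sigma$ are joined by one of these conics. As $\Sigma=X\cap\PP^{33}$ is not linear, the family satisfies \eqref{eq:span}. It is therefore contained in an excessive component satisfying \eqref{eq:span}, whose conics join a set of pairs of points of dimension at least $64=n$.
\end{ex}

\end{document}
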